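\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\spR}{\operatorname{sp}_R}
\newcommand{\spL}{\operatorname{sp}_L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{The Wiener property for metabelian locally compact groups}
\author{Claude}
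\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metabelian locally compact group $G$ has the Wiener property: each proper closed two-sided ideal in $L^1(G)$ is annihilated by an irreducible unitary representation. This removes the splitting assumption from Leptin's theorem on semidirect products of abelian groups. The result is optimal in terms of derived length, as the property is known to fail in length three. More generally, we treat all extensions of an abelian group $A$ by a nilpotent group in which $A$ commutes with the commutator subgroup. We make no countability or connectedness assumptions, and none on the orbits in the dual of $A$.
\end{abstract}
\maketitle

\section{Introduction}

Wiener's Tauberian theorem says that every proper closed ideal in $L^1(\R)$ is annihilated by a character. A locally compact group $G$ has the \emph{Wiener property} if the same holds for closed two-sided ideals in $L^1(G)$, with irreducible unitary representations in place of characters. Deciding which groups have this property is a basic problem in the ideal theory of group algebras, see \cite{Leptin}, \cite{Palmer}, \cite{CW}.

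Most of the classical answers date from the 1970s. M\"uller-R\"omer \cite{MR} proved the property for the $ax+b$ group. Leptin \cite{Leptin} proved it for connected nilpotent Lie groups and for semidirect products of two abelian groups. Ludwig \cite{Ludwig} obtained it for all nilpotent groups, and for groups of polynomial growth whose group algebra is symmetric. By a theorem of Losert \cite{Losert}, the latter class contains all compactly generated groups of polynomial growth. On the other hand, a certain four-dimensional solvable Lie group does not have the Wiener property \cite{LP}. Recently Carter and White \cite{CW} studied its failure for groups with a Gelfand pair, and stressed how little is understood in the totally disconnected case.

For solvable groups these results leave a gap. All groups of derived length one have the Wiener property, and the group from \cite{LP} has derived length three. In length two, that is for \emph{metabelian} groups, Leptin's theorem requires the extension to split. The growth criteria do not fill the gap, since metabelian groups often have exponential growth. The related but different property of $*$-regularity was studied for metabelian groups by Boidol \cite{Boidol}. It concerns kernels of unitary representations rather than arbitrary closed ideals. To our knowledge, the Wiener property for general metabelian groups has remained open.

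In this article we show that \emph{every metabelian locally compact group has the Wiener property} (Corollary~\ref{cor:metabelian}). In fact, it suffices that $G$ has a closed abelian normal subgroup $A$ such that $G/A$ is nilpotent and $A$ commutes with $[G,G]$ (Theorem~\ref{thm:main}). This covers nilpotent groups and Leptin's semidirect products at the same time. We do not attempt to classify all solvable groups with the Wiener property.

We work with the annihilator $V\subseteq L^\infty(G)$ of an ideal and look for a positive definite function in it. The scheme is that of Mackey's little group method \cite{Mackey}, but we cannot disintegrate $V$, and the orbits may be badly behaved. We use two substitutes. Firstly, it is enough to have a single function in $V$ that stays in $V$ after multiplication by sufficiently many functions on a quotient $G/N$. The problem then passes to $N$ (Proposition~\ref{prop:restriction}). This is modelled on the principle from $C^*$-algebra theory that ideals invariant under a dual action are induced. Where $G$ acts on a normal vector group by scalars, the action on the non-trivial characters is free modulo its kernel, and this supplies the required functions. Secondly, once the identity component is nilpotent, Dixmier's growth estimate \cite{Dixmier} gives a subspace of $V$ on which point evaluations are weak$^*$ continuous. There we can turn approximate eigenfunctions into exact ones by translating and passing to a limit, in the spirit of Beurling \cite{Beurling}.

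In Section~\ref{sec:prelim} we set up the dual formulation and recall spectra of bounded functions. Section~\ref{sec:restriction} contains the reduction to normal subgroups, and Section~\ref{sec:eigen} the construction of eigenfunctions. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:consequences} gives consequences and examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a locally compact Hausdorff group with identity $e$, identity component $G_0$ and a left Haar measure. We write $[g,h]=ghg^{-1}h^{-1}$, and $Z_1(G)\subseteq Z_2(G)\subseteq\dots$ for the upper central series. Its terms are closed. Characters are continuous and unitary unless stated otherwise. We use standard structure theory as in \cite{HR}. In particular, the identity component of a quotient of $G$ is the closure of the image of $G_0$.

We identify $L^\infty(G)$ with the dual of $L^1(G)$ via $\langle x,\varphi\rangle=\int_G x(g)\varphi(g)\,dg$. A finite measure $\mu\in M(G)$ defines weak$^*$ continuous operators on $L^\infty(G)$ by
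$$
\langle x,L_\mu\varphi\rangle=\langle\mu*x,\varphi\rangle,\qquad
\langle x,R_\mu\varphi\rangle=\langle x*\mu,\varphi\rangle .
$$
If $\varphi$ is continuous, so are $L_\mu\varphi$ and $R_\mu\varphi$, and
$$
L_\mu\varphi(g)=\int\varphi(hg)\,d\mu(h),\qquad R_\mu\varphi(g)=\int\varphi(gh)\,d\mu(h).
$$
Every $L_\mu$ commutes with every $R_\nu$. For point masses we write $L_g$ and $R_g$.

\begin{defn}
An \emph{invariant subspace} is a weak$^*$ closed subspace $V\subseteq L^\infty(G)$ preserved by $L_g$ and $R_g$ for all $g\in G$. We say that $V$ has \emph{property} (P) if it contains a non-zero continuous positive definite function.
\end{defn}

The invariant subspaces are exactly the annihilators $J^\perp$ of closed two-sided ideals $J\subseteq L^1(G)$. They are preserved by all $L_\mu$ and $R_\mu$. Applying $L_\eta$ with $\eta\in C_c(G)$, we see that a non-zero invariant subspace contains a non-zero continuous function. We call $G$ a \emph{Wiener group} if it has the Wiener property.

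\begin{lem}\label{lem:dual}
\leavevmode
\begin{enumerate}
\item $G$ is a Wiener group if and only if every non-zero invariant subspace has property \textup{(P)}.
\item Let $K$ be a closed normal subgroup such that $G/K$ is a Wiener group. If an invariant subspace $V\subseteq L^\infty(G)$ contains a non-zero continuous function that is constant on cosets of $K$, then $V$ has property \textup{(P)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a unitary representation annihilates $J$, then its coefficients lie in $J^\perp$. Conversely, let $\varphi\in J^\perp$ be non-zero and positive definite, with cyclic representation $\pi$. All translates of $\varphi$ lie in $J^\perp$, so $\pi(J)=0$. Hence the closure of $J$ in $C^*(G)$ is a proper ideal, and some irreducible representation annihilates it.

(2) The pull-back $L^\infty(G/K)\to L^\infty(G)$ is the adjoint of the canonical surjection $L^1(G)\to L^1(G/K)$. So the preimage of $V$ is a non-zero invariant subspace, and we apply (1) to $G/K$.
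\end{proof}

Let $B$ be a closed abelian subgroup of $G$. For $\mu\in M(B)\subseteq M(G)$ and $\xi\in\widehat B$ we put $\widehat\mu(\xi)=\int_B\xi\,d\mu$. The \emph{right spectrum} of $\varphi\in L^\infty(G)$ with respect to $B$ is
$$
\spR\varphi=\{\xi\in\widehat B:\ \widehat f(\xi)=0\text{ for all }f\in L^1(B)\text{ with }R_f\varphi=0\}.
$$
The \emph{left spectrum} $\spL\varphi$ is defined using $L_f$. We need the following standard facts and their left-hand versions, see \cite[Chapter 7]{Rudin} and \cite[Section 2]{Arveson}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} If $\varphi\ne0$, then $\spR\varphi\neq\emptyset$. We have $\spR\varphi\subseteq\{\xi\}$ if and only if $R_b\varphi=\xi(b)\varphi$ for all $b\in B$.
\item\label{S2} Let $\mu\in M(B)$. If $R_\mu\varphi=0$, then $\widehat\mu$ vanishes on $\spR\varphi$. If $\widehat\mu$ vanishes on a neighbourhood of $\spR\varphi$, then $R_\mu\varphi=0$.
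\item\label{S3} We have $\spR(R_\mu\varphi)\subseteq\spR\varphi\cap\supp\widehat\mu$ for $\mu\in M(B)$, and $\spR(L_\nu\varphi)\subseteq\spR\varphi$ for $\nu\in M(G)$.
\end{enumerate}
If $B$ is normal, then $G$ acts continuously on $\widehat B$ by $\xi^g(b)=\xi(gbg^{-1})$, and
\begin{equation}\label{eq:translate_spectrum}
\spR(R_g\varphi)=(\spR\varphi)^{g^{-1}},\qquad g\in G.
\end{equation}

\section{Restriction to normal subgroups}\label{sec:restriction}

For a bounded continuous function $\varphi$ on a group, we denote by $[\varphi]$ the invariant subspace that it generates. The last step of the following proof is the construction of induced representations from positive definite measures, cf.\ \cite{Blattner}.

\begin{prop}\label{prop:restriction}
Let $N$ be a closed normal subgroup of $G$. Let $\Gamma\subseteq C_b(G/N)$ be a set that contains $1$, is closed under products and complex conjugation, and separates the points of $G/N$. Let $V\subseteq L^\infty(G)$ be an invariant subspace, and let $\varphi$ be a bounded continuous function such that $\gamma\varphi\in V$ for all $\gamma\in\Gamma$. If $[\varphi|_N]\subseteq L^\infty(N)$ has property \textup{(P)}, then so has $V$.
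\end{prop}

\begin{proof}
Normalise the Haar measures so that $\int_Gx=\int_{G/N}\int_Nx(gn)\,dn\,d(gN)$. For $x\in L^1(G)$ define $\dot x\in L^1(G/N)$ by $\dot x(gN)=\int_N|x(gn)|\,dn$. If $\eta\in C_c(G)$, then $\eta*x$ is continuous and $\dot\eta\in C_c(G/N)$. Hence
\begin{equation}\label{eq:coset_estimate}
\int_N|(\eta*x)(gn)|\,dn\le(\dot\eta*\dot x)(gN)\le C\|x\|_1,
\end{equation}
where $C$ is independent of $x$ and can be chosen uniformly for $g$ in a compact set.

Write $V=J^\perp$, and let $Y\subseteq J$ be the set of all $\eta*x*\zeta$ with $x\in J$ and $\eta,\zeta\in C_c(G)$. For $y=\eta*x*\zeta\in Y$ put
$$
F(gN)=\int_Ny(gn)\varphi(gn)\,dn .
$$
Then $F\in L^1(G/N)$. It is also continuous, as we see by approximating $x$ by elements of $C_c(G)$ and using \eqref{eq:coset_estimate}. For $\gamma\in\Gamma$ we have $\int_{G/N}F\gamma=\langle y,\gamma\varphi\rangle=0$. The space $G/N$ maps continuously and injectively into the spectrum of the unital $C^*$-algebra spanned by $\Gamma$. The image of the finite Radon measure $F\,d(gN)$ under this map is zero, so this measure vanishes on every compact set. Thus $F=0$, and in particular $\int_Ny(n)\varphi(n)\,dn=0$.

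We have $\delta_m*Y*\delta_{m'}\subseteq Y$ for $m,m'\in N$. Hence each $y|_N$, $y\in Y$, annihilates all two-sided translates of $\varphi|_N$, and therefore all of $[\varphi|_N]$. Choose a non-zero continuous positive definite $\psi\in[\varphi|_N]$. Then
\begin{equation}\label{eq:psi_annihilates}
\int_N(\eta*x*\zeta)(n)\psi(n)\,dn=0,\qquad x\in J,\ \eta,\zeta\in C_c(G).
\end{equation}

Consider the form $(\eta\,|\,\zeta)=\int_N(\zeta^**\eta)(n)\psi(n)\,dn$ on $C_c(G)$. It is invariant under left translations. It is positive because $(\eta^**\eta)(n)=\int_G\overline{\eta(g)}\eta(gn)\,dg$, and so
$$
(\eta\,|\,\eta)=\int_{G/N}\int_N\int_N\overline{\eta(gm)}\,\eta(gn)\,\psi(m^{-1}n)\,dn\,dm\,d(gN)\ge0 .
$$
As $\psi(e)>0$, we have $(\eta\,|\,\eta)>0$ for any non-zero $\eta\ge0$ supported close enough to $e$. For such $\eta$ the function $\Psi(g)=(\delta_g*\eta\,|\,\eta)$ is continuous, positive definite and non-zero. The formula
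$$
\langle x,\Psi\rangle=\int_N(\eta^**x*\eta)(n)\psi(n)\,dn
$$
holds for $x\in C_c(G)$ by Fubini's theorem, and hence for all $x\in L^1(G)$ by \eqref{eq:coset_estimate}. Now \eqref{eq:psi_annihilates} gives $\Psi\in J^\perp=V$.
\end{proof}

\begin{cor}\label{cor:little_group}
Let $B$ be a closed abelian normal subgroup of $G$ that commutes with $[G,G]$. Let $\xi\in\widehat B$ and $H=\{g\in G:\xi^g=\xi\}$. Assume that an invariant subspace $V$ contains a non-zero $\varphi$ with $R_b\varphi=\xi(b)\varphi$ for all $b\in B$. If $H/\ker\xi$ is a Wiener group, then $V$ has property \textup{(P)}.
\end{cor}

\begin{proof}
The subgroup $H$ is closed, and it is normal because it contains $[G,G]$. After applying suitable $L_\eta$ and $L_g$, we may assume that $\varphi$ is continuous and $\varphi(e)\ne0$. For $b\in B$ put $\gamma_b(g)=\xi(g^{-1}bg)$. The $\gamma_b$ form a group of unimodular functions on $G/H$ that separates points, and $\gamma_b\varphi=L_b\varphi\in V$. The function $\varphi|_H$ is non-zero and constant on cosets of $\ker\xi$. So $[\varphi|_H]$ has property (P) by Lemma~\ref{lem:dual}(2), and Proposition~\ref{prop:restriction} applies.
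\end{proof}

\section{Local units and joint eigenfunctions}\label{sec:eigen}

In this section $V$ is a fixed non-zero invariant subspace of $L^\infty(G)$. For $u\in L^1(G)$ we put
$$
V_u=\{\varphi\in V:L_u\varphi=\varphi\},\qquad
S_u=\{\varphi\in V_u:\|\varphi\|_\infty\le1,\ |\langle u,\varphi\rangle|\ge\tfrac12\}.
$$
The space $V_u$ is weak$^*$ closed and preserved by all $R_\mu$.

\begin{lem}\label{lem:compactness}
Every $\varphi\in V_u$ is continuous and satisfies $\varphi(e)=\langle u,\varphi\rangle$. The set $S_u$ is weak$^*$ compact and does not contain $0$. If $\varphi\in V_u$ has norm one, then $R_g\varphi\in S_u$ for some $g\in G$.
\end{lem}

\begin{proof}
The function $\varphi=L_u\varphi$ is represented by the continuous function $g\mapsto\langle u*\delta_g,\varphi\rangle$. Compactness follows from the Banach--Alaoglu theorem. For the last claim choose $g$ with $|\varphi(g)|\ge\frac12$ and note that $R_g\varphi(e)=\varphi(g)$.
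\end{proof}

The next lemma combines Dixmier's estimate with the Gelfand--Hille argument \cite{Hille}.

\begin{lem}[cf.\ \cite{Dixmier}]\label{lem:local_unit}
Assume that $G_0$ is nilpotent. Let $G'$ be an open subgroup of $G$ such that $G'/G_0$ is compact. Then $V_u\ne\{0\}$ for some $u\in L^1(G')$.
\end{lem}

\begin{proof}
A compact extension of a compactly generated nilpotent group has polynomial growth \cite{Guivarch}. So there is $d$ such that $|U^n|=O(n^d)$ for every compact $U\subseteq G'$. Let $f=f^*\in C_c(G')$, let $U=\supp f\cup\{e\}$, and put $w_t=\sum_{k\ge1}(itf)^k/k!$ for $t\in\R$. Left convolution by $f$ is self-adjoint on $L^2(G')$, and $|(e^{its}-1)/s|\le|t|$ for real $s$. Hence $\|w_t\|_2\le|t|\,\|f\|_2$. Let $n$ be the least integer greater than $6|t|\,\|f\|_1$. Only the terms with $k>n$ contribute to $w_t$ outside $U^n$, and their $L^1$-norms are at most $2^{-k}$. The Cauchy--Schwarz inequality gives
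$$
\|w_t\|_1\le1+|t|\,\|f\|_2\,|U^n|^{1/2}=O(|t|^{1+d/2}),\qquad |t|\to\infty .
$$

Write $V=J^\perp$ and $E=L^1(G)/J$, and fix an integer $m>1+d/2$. Suppose that $f$ is quasinilpotent in $E$. Then $z\mapsto\exp(izf)$ is an entire function of exponential type zero with values in the unitisation $\widetilde E$, and it is $O(|t|^{1+d/2})$ on the real axis. By the Phragm\'en--Lindel\"of theorem it is a polynomial of degree less than $m$. Thus $f^m\in J$. This cannot hold for all $f$ as above. Indeed, if $f$ runs through non-negative self-adjoint functions of integral one whose supports shrink to $e$, then the powers $f^m$ form an approximate unit in $L^1(G)$, while $J\neq L^1(G)$.

So some $f$ has a spectral value $\lambda\ne0$ in $\widetilde E$, and we choose one of maximal modulus. Put $u=f/\lambda$. Then $1-u$ is a non-invertible limit of invertible elements of $\widetilde E$, so it has no right inverse. It follows that $(1-u)E$ is not dense in $E$. Otherwise we would have $\|(1-u)x-u\|<1$ for some $x\in E$, and $(1-u)(1+x)$ would be invertible. A non-zero functional $\varphi\in E^*=V$ that annihilates $(1-u)E$ belongs to $V_u$.
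\end{proof}

\begin{lem}\label{lem:joint_eigenfunction}
Assume that $V_u\ne\{0\}$. Let $\CC\subseteq M(G)$ be a set of measures that commute with each other and with $u$. Then some $\varphi\in S_u$ is an eigenvector of $L_c$ for every $c\in\CC$.
\end{lem}

\begin{proof}
Let $W\subseteq V_u$ be a non-zero weak$^*$ closed subspace preserved by all $R_g$ and all $L_c$, $c\in\CC$. For instance, $V_u$ is such a subspace. Fix $c\in\CC$ and an approximate eigenvalue $\lambda$ of $L_c|_W$. Choose $\varphi_n\in W$ of norm one with $\|L_c\varphi_n-\lambda\varphi_n\|_\infty\to0$. Right translations are isometric and commute with $L_c$, so by Lemma~\ref{lem:compactness} we may assume that $\varphi_n\in S_u$. Any weak$^*$ cluster point of $(\varphi_n)$ lies in $S_u\cap W$ and is an eigenvector of $L_c$. The corresponding eigenspace in $W$ has all the properties we required of $W$.

By induction, every finite subset of $\CC$ has a joint eigenvector in $S_u$. For each $c$, the eigenvectors of $L_c$ in $S_u$ form a weak$^*$ closed set, because $L_c$ is weak$^*$ continuous and its eigenvalues are bounded by $\|c\|$. The assertion follows from compactness of $S_u$.
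\end{proof}

\begin{prop}\label{prop:central_reduction}
Assume that $G_0$ is nilpotent. There are a closed normal subgroup $N$ of $G$ and a closed normal subgroup $K$ of $N$ such that:
\begin{enumerate}
\item if $N/K$ is a Wiener group, then $V$ has property \textup{(P)};
\item for every $k\ge2$, the image of $Z_k(G)\cap N$ in $N/K$ is contained in $Z_{k-1}(N/K)$.
\end{enumerate}
\end{prop}

\begin{proof}
A subgroup $G'$ as in Lemma~\ref{lem:local_unit} exists by van Dantzig's theorem applied to $G/G_0$. Apply Lemma~\ref{lem:joint_eigenfunction} to the point masses at elements of the centre $Z_1(G)$. We get a continuous $\varphi\in V$ with $\varphi(e)\ne0$ and a character $\zeta$ of $Z_1(G)$ such that $\varphi(zg)=\zeta(z)\varphi(g)$ for $z\in Z_1(G)$ and $g\in G$.

For $w\in Z_2(G)$ the formula $\gamma_w(g)=\zeta([w,g])$ defines a character of $G$, and these characters form a group $\Gamma$. Since $\varphi(wgw^{-1})=\gamma_w(g)\varphi(g)$, we have $\gamma_w\varphi\in V$. Let $N=\bigcap_w\ker\gamma_w$ and $K=\ker\zeta\subseteq N$. The function $\varphi|_N$ is non-zero and constant on cosets of $K$. So (1) follows from Lemma~\ref{lem:dual}(2) and Proposition~\ref{prop:restriction}.

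We have $[Z_2(G),N]\subseteq K$, which gives (2) for $k=2$. The other cases follow by induction from $[Z_k(G)\cap N,N]\subseteq Z_{k-1}(G)\cap N$.
\end{proof}

As a by-product we recover a known result that is needed below.

\begin{cor}[\cite{Ludwig}]\label{cor:nilpotent}
Nilpotent locally compact groups are Wiener groups.
\end{cor}

\begin{proof}
For abelian groups this is Wiener's theorem, see \cite[Chapter 7]{Rudin}. If $G$ has class at most $k$, where $k\ge2$, then the group $N/K$ in Proposition~\ref{prop:central_reduction} has class at most $k-1$. Now use induction.
\end{proof}

\section{The Wiener property}\label{sec:main}

\begin{defn}
We call $(G,A)$ an \emph{admissible pair} if $A$ is a closed abelian normal subgroup of $G$ such that $G/A$ is nilpotent and $A$ commutes with $[G,G]$.
\end{defn}

The last condition means that $G$ acts on $A$, and hence on $\widehat A$, by commuting automorphisms. Admissibility passes to subquotients. Namely, let $N$ be a closed subgroup of $G$ and $K$ a closed normal subgroup of $N$. Then $N/K$ and the closure of the image of $A\cap N$ form an admissible pair.

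\begin{thm}\label{thm:main}
If $(G,A)$ is an admissible pair, then $G$ has the Wiener property.
\end{thm}

\begin{cor}\label{cor:metabelian}
Every metabelian locally compact group has the Wiener property.
\end{cor}

\begin{proof}
The closure $A$ of $[G,G]$ is abelian, and so $(G,A)$ is admissible.
\end{proof}

The proof of Theorem~\ref{thm:main} rests on two further lemmas. The first one covers, in particular, totally disconnected groups.

\begin{lem}\label{lem:central_component}
If $(G,A)$ is admissible and $G_0$ is central in $G$, then $G$ is a Wiener group.
\end{lem}

\begin{proof}
Let $V$ be a non-zero invariant subspace. All spectra below are taken with respect to $A$. Choose an open subgroup $G'$ with $G'/G_0$ compact, and $u\in L^1(G')$ with $V_u\neq\{0\}$ (Lemma~\ref{lem:local_unit}). The group $G'$ acts on $A$ through the compact group $G'/G_0$. Let $\CC\subseteq L^1(A)\subseteq M(G)$ be the commutative $*$-algebra of measures invariant under this action. Its elements commute with $u$. The functions $\widehat c$, $c\in\CC$, are constant on $G'$-orbits in $\widehat A$. They also separate these orbits: given two of them, take $f\in L^1(A)$ with $\widehat f$ equal to $1$ on the first and to $0$ on the second, and average it over $G'/G_0$.

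\emph{Step 1: reduction to one compact orbit.}
By Lemma~\ref{lem:joint_eigenfunction}, some $\varphi\in S_u$ is an eigenvector of all $L_c$, $c\in\CC$. Pick $\xi\in\spL\varphi$. Then $L_c\varphi=\widehat c(\xi)\varphi$ by \ref{S2}. For $g\in G$ let $c^g$ be the image of the measure $c$ under $a\mapsto gag^{-1}$. Since $G$ acts on $A$ by commuting automorphisms, $c^g\in\CC$. Therefore
\begin{equation}\label{eq:right_multiplier}
R_c\varphi(g)=L_{c^g}\varphi(g)=\widehat c(\xi^g)\,\varphi(g),\qquad c\in\CC,\ g\in G.
\end{equation}
Let $O$ be the $G'$-orbit of $\xi$, and put
$$
H=\{g\in G:\xi^g=\xi\},\qquad N=\{g\in G:\xi^g\in O\}=G'H .
$$
Then $N$ is an open normal subgroup containing $A$, and $H$ fixes every point of $O$. Let $\Gamma$ consist of $1$ and the functions $g\mapsto\widehat c(\xi^g)$, $c\in\CC$. These are functions on $G/N$ and they separate its points. By \eqref{eq:right_multiplier}, $\Gamma\varphi\subseteq V$. In view of Proposition~\ref{prop:restriction}, it suffices to show that $V'=[\varphi|_N]\subseteq L^\infty(N)$ has property (P).

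\emph{Step 2: reduction to one point.}
Put $\varphi'=\varphi|_N\ne0$, and let $S'_u\subseteq V'_u$ be the sets from Section~\ref{sec:eigen} associated to $V'$. Since $u\in L^1(G')\subseteq L^1(N)$, we have $\varphi'\in V'_u$. By \eqref{eq:right_multiplier}, $R_c\varphi'=\widehat c(\xi)\varphi'$ for $c\in\CC$. So $\spR\varphi'\subseteq O$ by \ref{S2}.

Fix $\xi_0\in\spR\varphi'$. For each neighbourhood $U$ of $\xi_0$ choose $f_U\in L^1(A)$ with $\widehat{f_U}(\xi_0)=1$ and $\supp\widehat{f_U}\subseteq U$. Then $R_{f_U}\varphi'$ is a non-zero element of $V'_u$ whose right spectrum lies in $U\cap O$. By Lemma~\ref{lem:compactness}, a scalar multiple $\psi_U$ of one of its right translates by $N$ belongs to $S'_u$. Recall that $N=G'H$ and that $H$ fixes $O$ pointwise. Thus \eqref{eq:translate_spectrum} gives
$$
\spR\psi_U\subseteq(U\cap O)^{k_U}\qquad\text{for some }k_U\in G'/G_0 .
$$
Let $U$ shrink to $\xi_0$. Passing to a subnet, we may assume that $k_U\to k$ in $G'/G_0$ and $\psi_U\to\psi\in S'_u$ in the weak$^*$ topology. Put $\xi_1=\xi_0^k$. Suppose that $f\in L^1(A)$ and $\xi_1\notin\supp\widehat f$. Then eventually $\spR\psi_U$ is disjoint from $\supp\widehat f$, so that $R_f\psi_U=0$ by \ref{S2}. Hence $R_f\psi=0$. This shows that $\spR\psi\subseteq\{\xi_1\}$, and by \ref{S1} we have $R_a\psi=\xi_1(a)\psi$ for $a\in A$.

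The stabiliser of $\xi_1\in O$ in $N$ is $H$. The group $H/\ker\xi_1$ is nilpotent, because $A/\ker\xi_1$ is central in it and $H/A$ is nilpotent. Since $\psi\neq0$, Corollaries~\ref{cor:nilpotent} and \ref{cor:little_group} show that $V'$ has property (P).
\end{proof}

The second lemma holds for arbitrary $G$.

\begin{lem}\label{lem:dilation}
Let $\F\in\{\R,\C\}$, and let $B$ be a closed normal subgroup of $G$ identified with $(\F,+)$. Assume that $gbg^{-1}=\chi(g)b$ for $g\in G$ and $b\in B$, where $\chi:G\to\F^\times$ is a continuous homomorphism. If $G/B$ and $\ker\chi$ are Wiener groups, then so is $G$.
\end{lem}

\begin{proof}
We identify $y\in\F$ with the character $b\mapsto\exp(i\operatorname{Re}(by))$ of $B$, and take spectra with respect to $B$. As $B$ is normal, a continuous function on $G$ is left $B$-invariant if and only if it is right $B$-invariant. By \ref{S1}, this holds if and only if its left, or equivalently right, spectrum lies in $\{0\}$.

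Let $V$ be a non-zero invariant subspace and let $\varphi_0\in V$ be non-zero and continuous. If $\varphi_0$ is $B$-invariant, then Lemma~\ref{lem:dual}(2) applies. Otherwise there is $f\in L^1(B)$ such that $S=\supp\widehat f$ is a compact subset of $\F^\times$ and $R_f\varphi_0\ne0$. By \ref{S3}, $R_f\varphi_0$ is not $B$-invariant. So there is $f'\in L^1(B)$ such that $S'=\supp\widehat{f'}$ is a compact subset of $\F^\times$ and
$$
\varphi:=L_{f'}R_f\varphi_0\ne0 .
$$
We have $\spR\varphi\subseteq S$ and $\spL\varphi\subseteq S'$.

Let $\theta$ be a character of the multiplicative group $\F^\times$. It is a smooth function. Hence there are $k,k'\in L^1(B)$ with $\widehat k=\theta$ near $S$ and $\widehat{k'}=\overline\theta$ near $S'$. We claim that
\begin{equation}\label{eq:inner}
L_{k'}R_k\varphi=(\theta\circ\chi)\cdot\varphi .
\end{equation}
Fix $g\in G$. The functions $F(b)=\varphi(gb)$ and $F'(b)=\varphi(bg)$ on $B$ have spectra in $S$ and $S'$, respectively. Since $F(b)=F'(\chi(g)b)$, the spectrum of $F$ lies in $S\cap\chi(g)S'$. Moreover,
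$$
L_{k'}R_k\varphi(g)=\int_B\int_BF\big(\chi(g)^{-1}b'+b\big)\,k'(b')k(b)\,db'\,db=\int_BF\,d\mu,
$$
where $\mu\in M(B)$ satisfies $\widehat\mu(y)=\widehat{k'}(\chi(g)^{-1}y)\,\widehat k(y)$. Near $S\cap\chi(g)S'$ the function $\widehat\mu$ is equal to the constant $\theta(\chi(g))$. So \ref{S2}, applied on the group $B$, gives $\int_BF\,d\mu=\theta(\chi(g))F(0)$. This proves \eqref{eq:inner}.

The functions $\theta\circ\chi$ form a group $\Gamma$ of characters of $G$ that separates the points of $G/\ker\chi$, and $\Gamma\varphi\subseteq V$ by \eqref{eq:inner}. As these functions are characters, the inclusion remains true for every left translate of $\varphi$. Thus we may assume that $\varphi(e)\ne0$. Then $[\varphi|_{\ker\chi}]$ is non-zero, so it has property (P). By Proposition~\ref{prop:restriction}, so has $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The identity component $A_0$ of $A$ is isomorphic to $\R^n\times M$, where $M$ is a compact connected group. Being the largest compact subgroup of $A_0$, the group $M$ is normal in $G$. We prove the theorem in three cases.

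\emph{Case 1: $G_0\subseteq Z_k(G)$ for some $k\ge1$.}
We use induction on $k$. For $k=1$ this is Lemma~\ref{lem:central_component}. Let $k\ge2$ and let $V$ be a non-zero invariant subspace. Since $G_0$ is nilpotent, Proposition~\ref{prop:central_reduction} gives groups $N$ and $K$. The quotient $N/K$ is part of an admissible pair. Its identity component is the closure of the image of $N_0\subseteq Z_k(G)\cap N$, and so it lies in $Z_{k-1}(N/K)$. By the inductive hypothesis $N/K$ is a Wiener group. Hence $V$ has property (P).

\emph{Case 2: $A_0$ is a Lie group and $M$ is central in $G$.}
Let $\mathfrak a$ be the Lie algebra of $A_0$. The operators $\Ad(g)$ on $\mathfrak a$ commute. So $\mathfrak a_\C$ is a direct sum of joint generalised eigenspaces, whose weights are continuous homomorphisms $G\to\C^\times$. Let $\nu(G,A)$ be the number of non-trivial weights, counted with multiplicity. We use induction on $\nu(G,A)$.

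Suppose that $\nu(G,A)=0$. Then the operators $\Ad(g)$ are simultaneously unitriangular on $\mathfrak a$. Since $[g,\exp X]=\exp(\Ad(g)X-X)$ for $X\in\mathfrak a$, we get $A_0\subseteq Z_d(G)$ for some $d\ge1$. Let $G/A$ have class at most $c$. For fixed $g_1,\dots,g_c\in G$, the map
$$
G_0\ni g\longmapsto[\dots[[g,g_1],g_2],\dots,g_c]\in A
$$
is continuous and sends $e$ to $e$. Hence it takes values in $A_0$. Thus $G_0\subseteq Z_{c+d}(G)$, and Case 1 applies.

Now let $\chi$ be a non-trivial weight, and let $v\in\mathfrak a_\C$ be a joint eigenvector for it. If $\chi$ is real-valued, we take $v\in\mathfrak a$ and put $\mathfrak b=\R v$. Otherwise we put $\mathfrak b=\{zv+\overline{zv}:z\in\C\}$. In both cases $\mathfrak b\subseteq\mathfrak a$ is a copy of $\R$ or $\C$ on which $G$ acts as multiplication by $\chi$. It has no non-zero $G$-fixed vectors, so it meets the Lie algebra of the central subgroup $M$ trivially. Hence the composition of $\exp|_{\mathfrak b}$ with the quotient map onto $A_0/M\cong\R^n$ is an injective linear map. It follows that $B=\exp\mathfrak b$ is a closed normal subgroup as in Lemma~\ref{lem:dilation}.

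Both $(G/B,A/B)$ and $(\ker\chi,A)$ are admissible pairs that fall under Case 2. For the first one, note that $(A/B)_0=A_0/B$ and that its largest compact subgroup is the image of $M$. Both pairs have a smaller value of $\nu$. So $G/B$ and $\ker\chi$ are Wiener groups, and by Lemma~\ref{lem:dilation} so is $G$.

\emph{Case 3: the general case.}
Let $V$ be a non-zero invariant subspace. Take a continuous $\varphi_0\in V$ that does not vanish at some $g\in G$. The function $m\mapsto\varphi_0(gm)$ on the compact abelian group $M$ has a non-zero Fourier coefficient. Thus for some $\xi\in\widehat M$ the function $\varphi=\int_M\overline{\xi(m)}R_m\varphi_0\,dm\in V$ is non-zero. It satisfies $R_m\varphi=\xi(m)\varphi$ for $m\in M$.

Let $H\supseteq A$ be the stabiliser of $\xi$. The pair $(H/\ker\xi,A/\ker\xi)$ is admissible, and
$$
(A/\ker\xi)_0=A_0/\ker\xi\cong\R^n\times(M/\ker\xi).
$$
Here $M/\ker\xi$ is a circle or a point, and it is central in $H/\ker\xi$. So $H/\ker\xi$ is a Wiener group by Case 2. By Corollary~\ref{cor:little_group}, $V$ has property (P).
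\end{proof}

\section{Tauberian consequences and examples}\label{sec:consequences}

We record what Theorem~\ref{thm:main} says about the ideal structure of the group algebra.

\begin{cor}
Let $G$ be a metabelian locally compact group or, more generally, let $(G,A)$ be an admissible pair.
\begin{enumerate}
\item The two-sided translates of $x\in L^1(G)$ span a dense subspace of $L^1(G)$ if and only if $\pi(x)\ne0$ for every irreducible unitary representation $\pi$ of $G$.
\item Every maximal closed ideal in $L^1(G)$ is the kernel of an irreducible unitary representation. In particular, it is self-adjoint.
\item No non-zero quotient of $L^1(G)$ by a closed ideal is a radical Banach algebra.
\end{enumerate}
\end{cor}

\begin{proof}
The closed span of the two-sided translates of $x$ is the closed ideal generated by $x$. So (1) and (2) are immediate from Theorem~\ref{thm:main}. For (3), let $J$ be a proper closed ideal and let $\pi$ be an irreducible representation with $\pi(J)=0$. If $\pi(x)\ne0$, then the spectral radius of $x^**x$ in $L^1(G)/J$ is at least $\|\pi(x)\|^2>0$.
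\end{proof}

A direct product of a nilpotent group and a metabelian group is part of an admissible pair. Hence all closed subgroups of such products, and all their quotients, are Wiener groups. The following metabelian groups are not covered by the criteria recalled in the introduction.

\begin{ex}
Let $R$ be $\R$, $\Q_2$, or the discrete ring $\Z[\frac12]$. Let $\mathcal H$ be the integer Heisenberg group, with generators $s,t$ and central element $z=[s,t]$. Let $s$ and $t$ act on $R^2$ by $\operatorname{diag}(2,1)$ and $\operatorname{diag}(1,2)$, and put $G=R^2\rtimes\mathcal H$. The commutator subgroup $[G,G]=R^2\times\langle z\rangle$ is abelian, so $G$ is a Wiener group by Corollary~\ref{cor:metabelian}.

The group $G$ has exponential growth, and it is not a semidirect product of two abelian groups. Indeed, $[G,G]$ is its own centraliser, so it would have to be the normal factor. But elements of the cosets $s[G,G]$ and $t[G,G]$ never commute, as their commutator maps to $z\in\mathcal H$.
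\end{ex}

\begin{rem}
Let $\R$ act on the real Heisenberg group by $r\cdot(x,y,z)=(e^rx,e^{-r}y,z)$. The resulting semidirect product is not a Wiener group \cite{LP}, see also the introduction of \cite{CW}. It is a central extension of a metabelian group. Thus Corollary~\ref{cor:metabelian} cannot be extended to derived length three, nor even to centre-by-metabelian groups. We do not know whether Theorem~\ref{thm:main} remains true without the assumption that $A$ commutes with $[G,G]$.
\end{rem}

\end{document}
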